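\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\pprec}{\prec^+}
\newcommand{\leD}{\leq_{\mathrm D}}
\newcommand{\geD}{\geq_{\mathrm D}}
\newcommand{\om}{^{(\omega)}}
\DeclareMathOperator{\tp}{tp}

\title{On domination of invariant types in some dp-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every o-minimal theory, and more generally in a large class of dp-minimal theories, each invariant type is domination-equivalent to a product of 1-types. Hence the domination monoid of such a theory is well defined and is a free semilattice. The o-minimal case was left open by Mennuni.
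\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The purpose of this note is to compute the \emph{domination monoid} of an arbitrary o-minimal theory, using an argument that Simon and Starchenko \cite{SS} employed to produce definable types. Roughly, a global type $p$ dominates $q$ if $p$, together with a small amount of extra information, implies $q$. The product of invariant types does not always respect domination \cite{Men1}. When it does, the invariant types modulo domination-equivalence form the monoid in question.

For o-minimal theories, Mennuni \cite{Men2} reduced both the existence and the computation of this monoid to one statement: every invariant type is domination-equivalent to a product of 1-types. He proved it for real closed fields and left the general case open. We prove it for all distal dp-minimal theories with a property that we call (O). These include all dp-minimal linearly ordered theories, hence all o-minimal and weakly o-minimal ones, and all dp-minimal expansions of valued fields with finite residue field.

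\smallskip
We fix a complete one-sorted theory $T$ and a $\kappa$-saturated, strongly $\kappa$-homogeneous model $\U$, where $\kappa>|T|$ is a strong limit cardinal of uncountable cofinality. \emph{Small} means of size less than $\kappa$. Global types are types over $\U$, and we realise them in a much larger monster model $\V$. The letters $M,N$ stand for small elementary submodels of $\U$, with $|M|\geq|T|$, and $M\pprec N$ indicates that $N$ contains $M$ and is $|M|^+$-saturated.

An \emph{invariant type} is a global type which is invariant over some $M$. It will be convenient to allow countably many variables, although the main theorem concerns finitely many. If $p$ is $M$-invariant and $M\subseteq B\subseteq\V$, then $p|B$ is the restriction to $B$ of the $M$-invariant extension of $p$ to $\V$. The product $p\otimes q$ is $\tp(a,b/\U)$, where $b\models q$ and $a\models p|\U b$. A \emph{Morley sequence} of $p$ over $B$ is a sequence in which each term realises $p$ over $B$ and the earlier terms. The type of a Morley sequence over $\U$ of length $\alpha$ is written $p^{(\alpha)}$.

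Two invariant types \emph{commute} if $p(x)\otimes q(y)=q(y)\otimes p(x)$. A type commutes with a product if and only if it commutes with each factor. We write $p\perp q$, and call $p$ and $q$ \emph{weakly orthogonal}, if $p(x)\cup q(y)$ is complete. This implies that they commute. Note that $p\perp p$ holds only if $p$ is realised in $\U$.

\smallskip
We say that $p(x)$ \emph{dominates} $q(y)$, and write $p\geD q$, if there is a type $r(x,y)$ over a small subset of $\U$ such that $p\cup r$ is consistent and implies $q$. This is a preorder, and the associated equivalence relation is \emph{domination-equivalence}.

Say that a set $B\supseteq\U$ \emph{forces} a type $\pi$ if $\pi$ is implied by some consistent partial type over a small subset of $B$. That partial type may have countably many auxiliary variables, since these can be quantified out. Then $\tp(a/\U)\geD q$ holds exactly when $\U a$ forces $q$. The following properties come from \cite{Men1}.

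\begin{fact}\label{f_dom}
Let $p$ be $M$-invariant, and let $r\in S(M)$ witness $p\geD q$. Then:

(i) $q$ is $M$-invariant, and $(p|B)\cup r\vdash q|B$ for all $B\supseteq M$;

(ii) $p\otimes s\geD q\otimes s$ for every invariant $s$;

(iii) if $s$ is invariant and $p\perp s$, then $q\perp s$.
\end{fact}

Indeed, $\phi(y,d)\in q$ if and only if $(\forall y)(\rho(x,y)\to\phi(y,d))\in p$ for some $\rho\in r$. This gives (i), and the other two points follow by taking $B=\U c$ with $c\models s$. We stress that (ii) concerns the left factor only.

\smallskip
For background on NIP, see \cite{Guide}. We use two standard facts. First, if $d\equiv_M d'$ are in $\U$, there is an infinite sequence $I$ in $\U$ such that $d+I$ and $d'+I$ are both $M$-indiscernible. Second, in an NIP theory, a consistent $M$-invariant partial type over $\U$ extends to an $M$-invariant global type. This holds because such a partial type does not divide over $M$, hence does not fork over $M$ by \cite{CK}.

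An NIP theory is \emph{distal} \cite{Distal} if the following holds. Whenever $I+c+J$ is indiscernible, where $I$ and $J$ are infinite, $I$ has no last element and $J$ has no first element, and $I+J$ is indiscernible over a set $B$, then so is $I+c+J$. We need two consequences, also due to Simon \cite{Distal}.

\begin{fact}\label{f_distal}($T$ is distal)
Let $p$ and $q$ be $M$-invariant and let $B\supseteq M$.

(i) If $I$ is a Morley sequence of $p$ over $B$ of length $\omega$, and $I+J$ is a Morley sequence of $p$ over $M$, then $I+J$ is a Morley sequence over $B$.

(ii) If $p$ and $q$ commute, then $p\perp q$.
\end{fact}

For (i), we may assume that $J$ is finite and, grouping the terms of $I$ in blocks, that it has a single term $c$. Now apply the definition to $I+c+J'$, where $J'$ is a Morley sequence over $BIc$ indexed by $\mathbb Z$. For (ii), let $a\models p$, $b\models q$ and $d\in\U$. Take a Morley sequence $I$ of $p$ over $Md$ inside $\U$. By commutation, $I$ is a Morley sequence over $Mdb$, so $a\models p|Mdb$ by (i).

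\smallskip
Say that a tuple $a$ \emph{breaks} an infinite $B$-indiscernible sequence over $B$ if the sequence is not indiscernible over $Ba$. The theory $T$ is \emph{dp-minimal} if no singleton breaks two mutually $B$-indiscernible sequences over $B$, for any $B$. By \cite{KOU}, an $n$-tuple then breaks at most $n$ members of any mutually indiscernible family.

The next lemma is the idea that we take from \cite{SS}. Its proof is the central step in the proof of Theorem 5 of that paper, which in turn adapts an argument of \cite{Inv}. We only read the conclusion differently, as a statement about domination.

\begin{lemma}\label{l_key}($T$ is dp-minimal)
Let $a$ be a singleton, $b$ a finite tuple and $I$ a countable $\U b$-indiscernible sequence which $a$ breaks over $\U b$. Then $\tp(b,I/\U)\geD\tp(a,b/\U)$.
\end{lemma}

\begin{proof}
Fix $\phi(x,u,y)\in L$. Let $F$ be the compact set of types $r(y)$ over $\V$ which are finitely satisfiable in $\U$ and contain $\phi(a,b,y)$. Take $r\in F$ and any $c\models r|\U bI$, and let $J$ be a Morley sequence of $r$ over $\U abIc$. Then $c+J$ is indiscernible over $\U bI$. Also $I$ is indiscernible over $\U bcJ$, because $\tp(cJ/\U bI)$ is finitely satisfiable in $\U$. By dp-minimality, $c+J$ is indiscernible over $\U ab$, so $\phi(a,b,c)$ holds.

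Thus some formula of $r|\U bI$ implies $\phi(a,b,y)$. Finitely many such formulas cover $F$; let $\theta_\phi(y)\in L(\U bI)$ be their disjunction. It implies $\phi(a,b,y)$, and it holds of every $d\in\U$ satisfying $\phi(a,b,d)$. The formulas
$$(\forall y)(\theta_\phi(y)\to\phi(x,b,y)),\qquad\phi\in L,$$
form a small partial type over $\U bI$. It is realised by $a$ and implies $\tp(a/\U b)$.
\end{proof}

\section{The main theorem}

Call an invariant 1-type $s(x)$ \emph{ordered} if there is a $\U$-definable total quasi-order $\leq$ on the home sort such that, for every $u\in\U$, either $s\vdash x<u$ or $s\vdash u<x$. The theory $T$ has \emph{property (O)} if every non-realised invariant 1-type fails to commute with some ordered type.

We first show, without (O), that every invariant type is dominated by a Morley sequence of a product of 1-types. Property (O) then serves to replace the sequence by one of its terms. We begin with two ways of producing the sequence needed in Lemma \ref{l_key}.

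\begin{lemma}\label{l_split}($T$ is dp-minimal)
Let $p(x,u)$ be invariant, with $|x|=1$ and $u$ finite, and let $q(u)$ be its restriction. Let $e$ be invariant, $c\models e$ and $(a,b)\models p|\U c$. If $\tp(a/\U b)$ does not imply $\tp(a/\U bc)$, then $p\leD q\otimes e\om$.

In particular, if an invariant 1-type $s$ does not commute with $e$, then $s\leD e\om$.
\end{lemma}

\begin{proof}
Let $p$ and $e$ be $M$-invariant. We may assume that $(a,b)\models p|\U I$, where $I=(c_i)_{i<\omega}$ realises $e\om$. By hypothesis there is $\phi\in L(\U)$ such that $\phi(a,b,c_i)$ holds for all $i$, while $\tp(a/\U b)\cup\{\neg\phi(x,b,c_1)\}$ is consistent.

We claim that $\tp(a/\U bc_0)\cup\{\neg\phi(x,b,c_1)\}$ is consistent as well. Take a formula $\chi(x,b,c_0)$ of $\tp(a/\U bc_0)$, and let $d$ list the parameters from $\U$ in $\chi$ and $\phi$. Choose $c'\in\U$ with $c'\equiv_{Md}c_0$. By invariance, $abc'c_1\equiv_{Md}abc_0c_1$. So $\chi(x,b,c')$ belongs to $\tp(a/\U b)$ and is consistent with $\neg\phi(x,b,c_1)$. The same then holds of $\chi(x,b,c_0)$.

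Let $a'$ realise this partial type. Then $(a',b)\models p$ and $a'$ breaks $I$ over $\U b$, so Lemma \ref{l_key} applies. The last sentence of the statement is the case where $u$ is empty.
\end{proof}

\begin{lemma}\label{l_real}($T$ is dp-minimal)
Let $p$ be invariant, and let $b$ be a finite tuple with $q=\tp(b/\U)$ invariant. Let $\Sigma(x)$, $|x|=1$, be a consistent partial type over a small subset of $\U b$. Then there are $a\models\Sigma$ and an invariant type $e$, in finitely many variables and commuting with $p$, such that $\tp(a,b/\U)\leD q\otimes e\om$.
\end{lemma}

\begin{proof}
Choose $M\pprec N$ such that $p$ and $q$ are $M$-invariant and $\Sigma$ is over $Mb$. Extend $\Sigma$ to a complete type $\Sigma'$ over $Nb$. If $\Sigma'$ implies a complete type over $\U b$, take $a\models\Sigma'$ and any realised type $e$.

Otherwise $\Sigma'$ fails to decide some $\phi(x,b,d)$, with $\phi\in L$ and $d\in\U$. Take $d'\in N$ with $d'\equiv_M d$. Some realisation of $\Sigma$ gives different truth values to $\phi(x,b,d)$ and $\phi(x,b,d')$. Hence there is an $M$-indiscernible sequence $(d_i)$ in $\U$, starting with $d$ or with $d'$, such that
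$$\Sigma(x)\cup\{\neg(\phi(x,b,d_0)\leftrightarrow\phi(x,b,d_1))\}$$
is consistent. We may take this sequence to have length $|M|^+$. Let $e$ be its limit type. It exists by NIP and is finitely satisfiable in the sequence, hence invariant.

We check that $e$ commutes with $p$. Let $\psi(z,y,f)$ be a formula with $f\in\U$. It belongs to $e(y)\otimes p(z)$ if and only if $\psi(z,d_i,f)\in p$ for all large $i$. On the other hand, given the length of the sequence, $d_i\models e|Mf$ for all large $i$. As $p$ is $M$-invariant, the same condition characterises membership in $p(z)\otimes e(y)$.

Now choose $I=(c_i)_{i<\omega}$ with $(b,I)\models q\otimes e\om$. Then $I$ is $\U b$-indiscernible and $bc_1c_0\equiv_M bd_0d_1$. So some $a\models\Sigma$ breaks $I$ over $\U b$, and we conclude by Lemma \ref{l_key}.
\end{proof}

For an invariant type $g$, let $\K(g)$ be the class of types, in at most countably many variables, which are dominated by $g\om$. The following lemma is our substitute for Fact \ref{f_dom}(ii) in the right factor.

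\begin{lemma}\label{l_closed}($T$ is distal and dp-minimal)
The class $\K(g)$ is closed under $\otimes$ and under $q\mapsto q\om$. In particular, $g'\in\K(g)$ implies $\K(g')\subseteq\K(g)$.
\end{lemma}

\begin{proof}
We first show that if $h$ is invariant, $I_0\models h\om$ and $b$ is a finite tuple, then $\U bI_0$ forces $h|\U b$. Let $h$ be $M$-invariant. Consider Morley sequences $I_0+I_1+\dots+I_k$ of $h$ over $M$, where each block has length $\omega$ and none of $I_1,\dots,I_k$ is indiscernible over $\U b$. By Fact \ref{f_distal}(i) these are Morley sequences over $\U$, so the blocks are mutually indiscernible over $\U$ and $k\leq|b|$.

Choose such a sequence with $k$ maximal. Take a small set $A$ with $M\subseteq A\subseteq\U$ such that none of $I_1,\dots,I_k$ is indiscernible over $Ab$, and let $c\models h|\U bI_0\dots I_k$. Suppose that
$$I_1'\dots I_k'c'\equiv_{AbI_0}I_1\dots I_kc.$$
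Let $J$ be a Morley sequence of $h$ over $\U bI_0I_1'\dots I_k'c'$. By maximality of $k$, the block $c'+J$ is indiscernible over $\U b$. So $c'\models h|\U b$, as we wanted.

Now put $h=g\om$. Let $q_1,q_2\in\K(g)$, with $q_2$ in finitely many variables. Then
$$q_1\otimes q_2\ \leD\ h\otimes q_2\ \leD\ q_2\otimes h\om\ \leD\ h\otimes h\om\ \leD\ h.$$
The first and third steps are Fact \ref{f_dom}(ii), and the second is what we have just shown. The last is Fact \ref{f_distal}(i), since $h\otimes h\om$ is the type of a countable Morley sequence of $g$.

It remains to prove that an $M$-invariant type $q$ belongs to $\K(g)$ as soon as all its restrictions $q'$ to finitely many variables do. Let $G\models h$. For each $q'$ and each $n$, the set $\U G$ forces $q'^{(n)}$, by a small partial type with a realisation $J_{q',n}$. Let $\bar J$ list all of these realisations. Take a small $A$ with $M\subseteq A\subseteq\U$ such that these countably many partial types are over $AG$, and let $c\models q|\U G\bar J$.

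Suppose that $c'\bar J'\equiv_{AG}c\bar J$. Then each $J'_{q',n}$ realises $q'^{(n)}$, and $c'\models q|M\bar J'$. Let $\phi(x',d)\in q'$. By Fact \ref{f_distal}(i) and compactness, there is $n$ such that $q'|MJ$ implies $\phi(x',d)$ whenever $J\models q'^{(n)}|Md$. Hence $c'$ satisfies $\phi$. Thus $c'\models q$, and $\U G$ forces $q$.
\end{proof}

\begin{lemma}\label{l_remove}($T$ is distal)
Let $p,q,e$ be invariant. If $p\leD q\otimes e$ and $e$ commutes with $p$, then $p\leD q$.
\end{lemma}

\begin{proof}
Let all three types be $M$-invariant, and let $r(x,y,z)\in S(M)$ witness that $q(y)\otimes e(z)$ dominates $p(x)$. Take $b\models q$, and take $c\models e|M$ \emph{inside} $\U$. The type $r(x,b,c)$ is consistent, and we show that any realisation $a$ of it realises $p$.

Let $d\in\U$, and let $J\subseteq\U$ be a Morley sequence of $p$ over $Mcd$. By commutation, $c\models e|MJ$, so $(b,c)\models(q\otimes e)|MJ$. Fact \ref{f_dom}(i) gives $a\models p|MJ$, and then Fact \ref{f_distal}(i) gives $a\models p|Md$.
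\end{proof}

\begin{prop}\label{p_gen}($T$ is distal and dp-minimal)
Let $p(x)$ be an invariant type with $x$ finite. There are pairwise commuting invariant 1-types $s_1,\dots,s_n$, with $n\leq|x|$, such that no $s_i$ commutes with $p$ and
$$p\leD(s_1\otimes\dots\otimes s_n)\om.$$
\end{prop}

\begin{proof}
Call a type \emph{good} if it lies in some $\K(g\otimes e)$, where $g$ is a finite product of invariant 1-types and $e$ is an invariant type in finitely many variables commuting with $p$. Good types are invariant, and invariant 1-types are good. By Lemma \ref{l_closed}, good types are closed under $\otimes$, under $q\mapsto q\om$ and under passing to dominated types. So Lemma \ref{l_real} gives:

\smallskip
$(*)$ If $b$ is a finite tuple whose type over $\U$ is good, then every small consistent partial type in one variable over $\U b$ has a realisation $a$ with $\tp(a,b/\U)$ good.

\smallskip\noindent
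\underline{Every invariant type in finitely many variables is good}:
We use induction on the number of variables. Let $p'$ be an $M$-invariant type obtained by adding one variable to a good type $q$, and suppose that $p'$ is not good. Fix a $|\U|^+$-saturated model $\W\succ\U$, and let $(a,b)\models p'|\W$, with $a$ a singleton and $b\models q$. For $A,B\subseteq\W$, write
$$A\trianglelefteq B\qquad\text{if}\qquad\tp(a/MBb)\vdash\tp(a/MAb).$$
This relation is transitive and has finite character in $A$. By invariance, it depends only on $\tp(A,B/M)$. Moreover:

(a) if $J\subseteq\W$ is a Morley sequence of $p'$ over $MA$ of length $\omega$, then $A\trianglelefteq J$, by Fact \ref{f_distal}(i);

(b) if $c\in\W$ is a finite tuple whose type over $\U$ is good, then $c\trianglelefteq\U$, since otherwise $p'$ would be good by Lemma \ref{l_split}.

\smallskip
We prove the following by induction on $k$.

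\smallskip
$(H_k)$ For every small model $M'$ with $M\subseteq M'\prec\U$, every Morley sequence $J\subseteq\U$ of $p'$ over $M'$ of length $\omega$, and every $w\in\U^k$, we have $M'w\trianglelefteq J$.

\smallskip
For $k=0$ this is (a). Assume $(H_k)$, and consider $M'$, $J$ and a tuple $(t,w)\in\U\times\U^k$. The union of $\tp(t,w,J/M')$ with the global type $(p')\om$, taken in the variables of $J$, is consistent and $M'$-invariant. It therefore extends to an $M'$-invariant global type. Let $(t^*,w^*,J^*)$ realise this extension in $\W$. Then $\tp(t^*/\U)$ is an invariant 1-type, and $\U\trianglelefteq J^*$ by (a).

Applying $(H_k)$ to a small model containing $M't$, we find a countable $E\subseteq\U$ such that $M'tw'\trianglelefteq E$ for \emph{all} $w'\in\U^k$. Enumerate $E$ in order type $\omega$ and apply $(*)$ one element at a time, starting from $t^*$. This produces $E^*\subseteq\W$ with $t^*E^*\equiv_{M'}tE$, such that every finite tuple from $E^*$ has a good type over $\U$. By (b), $E^*\trianglelefteq\U$.

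As $\U$ is saturated, there is $w'\in\U^k$ with $tEw'\equiv_{M'}t^*E^*w^*$. Hence
$$M't^*w^*\trianglelefteq E^*\trianglelefteq\U\trianglelefteq J^*.$$
Conjugating over $M'$ gives $M'tw\trianglelefteq J$, which proves $(H_{k+1})$.

Now take $M'=M$ and let $k$ vary. We obtain $\U\trianglelefteq J$, so the small type $\tp(a/MJb)$ implies $\tp(a/\U b)$. Thus $p'\leD q$ and $p'$ is good, a contradiction.

\smallskip\noindent
\underline{Removing the superfluous factors}:
We now know that $p\in\K(g\otimes e)$ for some $g=s_1\otimes\dots\otimes s_n$ and some $e$ commuting with $p$. By Lemma \ref{l_closed}, the order of the factors is irrelevant, so we may move into $e$ those $s_i$ which commute with $p$. If $i\neq j$ and $s_i$ does not commute with $s_j$, then $s_i\in\K(s_j)$ by Lemma \ref{l_split}, and we may omit $s_i$. So assume that the $s_i$ commute pairwise and that none commutes with $p$.

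Lemmas \ref{l_split} and \ref{l_closed} give $g\leD p\om$. As $e\perp p\om$, Fact \ref{f_dom}(iii) shows that $e$ commutes with $g$. Hence $(g\otimes e)\om$ is $g\om\otimes e\om$, up to a permutation of the variables. Lemma \ref{l_remove} now yields $p\leD g\om$.

Finally, let $a\models p$. For each $i$, choose $c_i\models s_i$ with $a\models p|\U c_i$, and continue $c_i$ by a Morley sequence of $s_i$ over $\U ac_i$. The resulting sequence $I_i$ realises $s_i\om$. It is broken by $a$ over $\U$, because $s_i$ and $p$ do not commute. By Fact \ref{f_distal}(ii), the $I_i$ are mutually indiscernible over $\U$. So $n\leq|x|$.
\end{proof}

We turn to ordered types, starting with a remark on initial segments of a definable total quasi-order $\leq$.

\begin{lemma}\label{l_sides}
Let $\leq$ be defined over a set $A$, and let $W\supseteq A$ be an $(|A|+|T|)^+$-saturated model. Let $D$ be an initial segment of $W$ such that membership in $D$ depends only on the type over $A$. Then $D$ is either a union or an intersection of $A$-definable initial segments.
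\end{lemma}

\begin{proof}
Suppose that some $u\in D$ lies in no $A$-definable initial segment contained in $D$. Then every $A$-definable initial segment containing $u$ contains $D$. Conversely, let $v\in W$ belong to all of these segments. Each formula of $\tp(u/A)$ has a solution $\geq v$, so by saturation $v\leq u'$ for some $u'\equiv_A u$. Hence $v\in D$.
\end{proof}

For the next two lemmas, let $s(x)$ be an ordered type. Take $M\pprec N$ such that $s$ is $M$-invariant and its quasi-order is defined over $M$. Let $D=\{u\in\U:s\vdash u<x\}$. After reversing the quasi-order if necessary, there is a set $\Pi$ of $M$-definable initial segments such that
$$\Pi\subseteq s\qquad\text{and}\qquad\Pi(\U)=D.$$
Indeed, by Lemma \ref{l_sides} we may assume that $D$ is an intersection of $M$-definable initial segments. If one of them is not in $s$, then it defines $D$; we then reverse the quasi-order and use its complement.

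By invariance, $s|B\vdash u<x$ for every $B\supseteq M$ and every $u\in B$ satisfying $\Pi$. In particular, Morley sequences of $s$ are strictly increasing.

\begin{lemma}\label{l_order}($T$ is dp-minimal)

(i) If $c\models s|N$ and $c>\Pi(\U)$, then $c\models s$.

(ii) Let $K$ be either $N$ or $\U$, let $p$ be $M$-invariant and let $a\models p|K$. Suppose that $c>\Pi(K)$ and that $c$ lies in every $Ka$-definable initial segment containing $\Pi(K)$. Then $a\models p|Kc$.
\end{lemma}

\begin{proof}
(i) Each formula of $s$ has a solution in $\Pi(\U)$, so there is $y_0\models s$ with $y_0<c$. Continue $y_0$ by a Morley sequence of $s$ over $\U cy_0$, obtaining $Y=(y_i)_{i<\omega}\models s\om$. Then $y_0<c<y_1$, so $c$ breaks $Y$ over $M$.

Any $M$-indiscernible sequence in $\U$ is mutually indiscernible with $Y$ over $M$, and hence remains indiscernible over $Mc$. It follows that $\tp(c/\U)$ is $M$-invariant. As it agrees with $s$ over $N$, it equals $s$.

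\smallskip
(ii) We look for $Y=(y_i)_{i<\omega}$ such that $(a,Y)\models(p\otimes s\om)|K$ and $y_0<c<y_1$. Let $\rho(y_0,\dots,y_n)$, $n\geq1$, be a formula required by the first condition, with parameters in $Mda$ for some $d\in K$. By invariance of $p$, it holds of every Morley sequence of $s$ over $Md$ inside $K$.

Fix $u_0\in K$ realising $s|Md$, so that $u_0<c$. The formula
$$(\exists y_1\dots y_n)\bigl(z<y_1\wedge\rho(u_0,y_1,\dots,y_n)\bigr)$$
defines an initial segment over $Ka$. This segment contains each $z\in\Pi(K)$, as one sees by taking a Morley sequence over $Mdu_0z$ inside $K$. So it contains $c$, and $Y$ exists by compactness.

Let $J$ be a Morley sequence of $p$ over $KYac$. The sequences $Y$ and $a+J$ are mutually indiscernible over $K$, and $c$ breaks $Y$. Hence $a+J$ is indiscernible over $Kc$, and $a\models p|Kc$.
\end{proof}

\begin{lemma}\label{l_idem}($T$ is distal and dp-minimal)
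If an invariant type $p$ does not commute with the ordered type $s$, then $p\geD s\om$.
\end{lemma}

\begin{proof}
We may assume that $p$ is $M$-invariant. Let $a\models p$ and $c\models s|\U a$. Then $a$ does not realise $p|\U c$. By Lemma \ref{l_order}(ii), some $\U a$-definable initial segment $H$ contains $\Pi(\U)$ but not $c$. The small type $(s|N)\cup\{x\notin H\}$ is consistent, and it implies $s$ by Lemma \ref{l_order}(i). So $p\geD s$.

It remains to see that $s\geD s\om$. We show that, for a suitable $N$, every Morley sequence $(c_i)_{i<\omega}$ of $s$ over $N$ with $c_0\models s$ is a Morley sequence over $\U$.

Fix $x_0\models s$ and $y\models s|\U x_0$. Let $\mathcal H$ be the chain of $\U y$-definable initial segments containing $\Pi(\U)$. Over any small subset of $\U$, the type of $x_0$ is realised in $\Pi(\U)$. By invariance, $x_0$ therefore lies in every member of $\mathcal H$.

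\smallskip\noindent
\underline{Case 1: $\mathcal H$ has a small coinitial subfamily}:
Enlarge $N$ so that this subfamily is defined over $Ny$. Suppose that $x'\models s$ and $x'y'\equiv_N x_0y$. Then $y'>x'>\Pi(\U)$, so $y'\models s$ by Lemma \ref{l_order}(i). Conjugating over $\U$, we may assume that $y'=y$. Now $x'$ lies in every member of the subfamily, hence in every member of $\mathcal H$. By Lemma \ref{l_order}(ii), $y\models s|\U x'$.

So $s$, taken in the first variable, together with $s^{(2)}|N$ implies $s^{(2)}$. By Fact \ref{f_dom}(i), the same implication holds with $\U c_{<i}$ in place of $\U$. Applying it to the pairs $(c_i,c_{i+1})$ in turn gives the result.

\smallskip\noindent
\underline{Case 2: $\mathcal H$ has no small coinitial subfamily}:
Let $\W\supseteq\U x_0y$ be a $|\U|^+$-saturated model, and let $Z$ be a Morley sequence of $s$ over $\W$ of length $\omega$. We claim that every $NyZ$-definable initial segment $H$ containing $\Pi(N)$ contains an $Ny$-definable member of $\mathcal H$.

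Say that $H$ is defined over $MdyZ$, with $d\in N$. By invariance and saturation of $N$, it contains $\Pi(\U)$ and $x_0$. Membership in $H\cap\W$ depends only on the type over $Mdy$, so Lemma \ref{l_sides} applies. In both of its cases there is a small non-empty $\mathcal S\subseteq\mathcal H$ whose intersection, computed in $\W$, is contained in $H$. (In the case of a union, use a single segment containing $x_0$.)

By the case assumption, some $S\in\mathcal H$ is strictly smaller than every member of $\mathcal S$. By saturation, some point of $\W$ lies in $\bigcap\mathcal S$ but not in $S$. That point is in $H$, so $S\subseteq H$. Finally, replace the parameters of $S$ from $\U$ by a conjugate over $Md$ lying in $N$. Since $\tp(yZ/\U)$ is $M$-invariant, we still have $\Pi(\U)\subseteq S\subseteq H$. This proves the claim.

Now let $x'\equiv_{Ny}x_0$. By the claim, $x'$ lies in every $NyZ$-definable initial segment containing $\Pi(N)$. By Lemma \ref{l_order}(ii), applied to $p=s\om$, the sequence $y+Z$ is a Morley sequence over $Nx'$. Conjugating over $N$, we get a transitivity property:

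\smallskip
If $x'+y'$ and $y'+Z'$ are Morley sequences of $s$ over $N$, where $Z'$ has length $\omega$, then so is $x'+y'+Z'$.

\smallskip
Let $\bar c=(c_i)_{i<\omega}$ be as above, let $d\in\U$, and let $J=(u_i)_{i<\omega}\subseteq\U$ be a Morley sequence of $s$ over $Nd$. For each $m$, the pair $u_m+c_0$ is a Morley sequence over $N$, because $c_0\models s$. Using transitivity to add $u_m,u_{m-1},\dots,u_0$ one at a time, we see that $u_0+\dots+u_m+\bar c$ is a Morley sequence over $N$. Hence so is $J+\bar c$. By Fact \ref{f_distal}(i), $\bar c$ is a Morley sequence over $Nd$. As $d$ was arbitrary, we are done.
\end{proof}

Let $X$ be the set of domination-equivalence classes $[s]$ of non-realised invariant 1-types. For an invariant type $p$, put $X(p)=\{[s]\in X:s\leD p\}$.

\begin{thm}\label{th_main}
Let $T$ be distal and dp-minimal with property (O), and let $p(x)$ and $q(y)$ be invariant types in finitely many variables.

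(i) The set $X(p)$ has at most $|x|$ elements, and $p$ is domination-equivalent to a product of pairwise weakly orthogonal 1-types, one from each class in $X(p)$.

(ii) $p\geD q$ if and only if $X(p)\supseteq X(q)$.

(iii) $X(p\otimes q)=X(p)\cup X(q)$.

(iv) $p\perp q$ if and only if $X(p)\cap X(q)=\emptyset$.

In particular, $\otimes$ respects domination in both factors. The domination monoid is well defined, and $p\mapsto X(p)$ identifies it with the monoid of finite subsets of $X$ under union.
\end{thm}

\begin{proof}
For a non-realised invariant 1-type $s$, we first show that
$$s\text{ does not commute with }p\iff s\om\leD p\iff s\leD p.\eqno(**)$$
Suppose that $s$ does not commute with $p$. By (O), there is an ordered type $s'$ not commuting with $s$. Lemmas \ref{l_split} and \ref{l_closed} give $s\om\leD(s')\om$. If $s'$ commuted with $p$, we would have $(s')\om\perp p$ and hence $s\perp p$, by Facts \ref{f_distal}(ii) and \ref{f_dom}(iii). So it does not, and Lemma \ref{l_idem} gives $s\om\leD(s')\om\leD p$. The second condition trivially implies the third. Finally, if $s\leD p$ and $s$ commuted with $p$, the same two facts would give $s\perp s$, which is impossible.

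Point (iii) follows from $(**)$, since $s$ commutes with $p\otimes q$ exactly when it commutes with both factors. It also follows that two non-realised invariant 1-types are domination-equivalent if and only if they do not commute, and that $X(s)=\{[s]\}$.

Let $g=s_1\otimes\dots\otimes s_n$ be a product of pairwise commuting non-realised 1-types. The classes $[s_i]$ are distinct, and they make up $X(g)$. By Fact \ref{f_distal}(ii), the union of the types $s_i\om$ implies $g\om$. So by $(**)$, any invariant type $p$ with $X(p)\supseteq X(g)$ dominates $g\om$. This applies in particular to $g$ itself.

Now take for $g$ the product given by Proposition \ref{p_gen}. Then $X(p)\supseteq X(g)$ by $(**)$, so $p$, $g\om$ and $g$ are all domination-equivalent. This proves (i). Applying (i) to $q$, together with the previous paragraph, gives the non-trivial direction of (ii).

For (iv), suppose that $p\perp q$ and $[s]\in X(p)\cap X(q)$. Then $s\perp s$ by Fact \ref{f_dom}(iii), a contradiction. Conversely, if $X(p)$ and $X(q)$ are disjoint, the corresponding products of 1-types commute. They are therefore weakly orthogonal, and so are $p$ and $q$.
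\end{proof}

The study of invariant types up to domination, outside stable theories, goes back to Haskell, Hrushovski and Macpherson \cite{HHM}, who treated algebraically closed valued fields and divisible ordered abelian groups. Mennuni \cite{Men2} proved the conclusion of Theorem \ref{th_main} for real closed fields and for real closed valued fields. For a general o-minimal theory, he proved that invariant 1-types are idempotent, and deduced the description of the monoid from the assumption that it is generated by 1-types. Thus the o-minimal case of the inequality $s\geD s\om$ in Lemma \ref{l_idem} is essentially his Idempotency Lemma, while Proposition \ref{p_gen} supplies what was missing for generation. Lemma \ref{l_order}(i) is a variant of a result of Simon \cite{Ord} on the types lying in a cut. Hils and Mennuni \cite{HM} computed the monoid for many henselian valued fields, including $\mathbb Q_p$, by an analysis specific to valued fields.

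We now check that Theorem \ref{th_main} covers the theories announced in the introduction.

\begin{prop}\label{p_examples}
The following theories are distal and have property (O):

$\bullet$ dp-minimal linearly ordered theories;

$\bullet$ dp-minimal expansions of valued fields with finite residue field.
\end{prop}

\begin{proof}
By \cite[Corollary 2.30]{Distal}, a dp-minimal theory with no non-realised generically stable type is distal. For distality it is therefore enough to check that no non-realised invariant 1-type $s$ has a totally indiscernible Morley sequence. Let $(c_i)_{i<\omega}\models s\om$.

In the linearly ordered case, this sequence is strictly monotone. So it is not totally indiscernible, and $s$ does not commute with itself. As $s$ is ordered, (O) holds.

In the valued case, the $c_i$ are distinct. Since the residue field is finite, the values $v(c_i-c_j)$, $i<j$, cannot all be equal. So the sequence is not totally indiscernible, and by indiscernibility $v(c_0-c_1)\notin v(\U)$. The invariant type $s'=\tp(c_0-c_1/\U)$ is thus ordered, by the quasi-order $v(x)\leq v(y)$. It is dominated by $s^{(2)}$. If it commuted with $s$, we would get $s'\perp s^{(2)}$ and then $s'\perp s'$, which is impossible.
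\end{proof}

Weakly o-minimal theories are dp-minimal (see \cite{Guide}), so we obtain the following answer to Mennuni's problem. It applies for instance to the real exponential field.

\begin{cor}
Let $T$ be o-minimal or weakly o-minimal. Then every global invariant type in finitely many variables is domination-equivalent to a product of invariant 1-types. The domination monoid is well defined, and it is the free semilattice with identity on any maximal set of pairwise weakly orthogonal non-realised invariant 1-types.
\end{cor}

We have not determined whether all distal dp-minimal theories have property (O). The question raised in \cite{Men1}, whether $\otimes$ respects domination in every NIP theory, is not settled by our arguments.

\begin{thebibliography}{99}

\bibitem{CK} A. Chernikov and I. Kaplan, \emph{Forking and dividing in $\mathrm{NTP}_2$ theories}, J. Symbolic Logic 77 (2012).

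\bibitem{HHM} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Lecture Notes in Logic 30, Cambridge University Press, 2008.

\bibitem{HM} M. Hils and R. Mennuni, \emph{The domination monoid in henselian valued fields}, Pacific J. Math. 328 (2024).

\bibitem{KOU} I. Kaplan, A. Onshuus and A. Usvyatsov, \emph{Additivity of the dp-rank}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{Men1} R. Mennuni, \emph{Product of invariant types modulo domination-equivalence}, Arch. Math. Logic 59 (2020).

\bibitem{Men2} R. Mennuni, \emph{The domination monoid in o-minimal theories}, J. Math. Log. 22 (2022).

\bibitem{Ord} P. Simon, \emph{On dp-minimal ordered structures}, J. Symbolic Logic 76 (2011).

\bibitem{Distal} P. Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic 164 (2013).

\bibitem{Inv} P. Simon, \emph{Dp-minimality: invariant types and dp-rank}, J. Symbolic Logic 79 (2014).

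\bibitem{Guide} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{SS} P. Simon and S. Starchenko, \emph{On forking and definability of types in some dp-minimal theories}, J. Symbolic Logic 79 (2014).

\end{thebibliography}

\end{document}
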